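\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lamu}{\lambda\mu}
\newcommand{\Anc}{\mathrm{Anc}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\tl}{\mathrm{tl}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\chk}{\mathrm{check}}
\newcommand{\lp}{\mathrm{loop}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\call}{\mathsf{call}}
\newcommand{\ret}{\mathsf{ret}}
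\newcommand{\nxt}{\mathsf{next}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\hole}[1]{\langle #1\rangle}
\newcommand{\Tower}{\textup{\textsc{Tower}}}

\title{Deciding separability in the $\lamu$-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
David and Py showed that B\"ohm's Theorem fails in Parigot's $\lamu$-calculus: some distinct normal forms cannot be told apart by any context. We determine which ones can. We prove that observational equivalence of closed normal forms of the untyped calculus is decidable, and that any two inequivalent ones are separated by a computable context. The problem is \Tower-complete, so no elementary comparison of normal forms can replace B\"ohm's criterion. The main step bounds the number of experiments that a separating context needs to perform.
\end{abstract}

\section{Introduction}
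\subsection{Motivation}

\subsubsection{Separation and classical logic}
B\"ohm's Theorem \cite{Bohm} says that two distinct $\beta\eta$-normal $\lambda$-terms can be sent, by a single context, to two distinct variables. It settles the question of when two normal programs mean the same thing: one just compares them.

Parigot's $\lamu$-calculus \cite{Parigot} plays for classical proofs the role that the $\lambda$-calculus plays for intuitionistic ones, and the same question arises for it. In 2001, David and Py \cite{DavidPy} showed that the same answer does not work. They found two normal forms that are observationally equivalent, but remain distinct under the extensionality rules.

\subsubsection{Living without B\"ohm's Theorem}
The main response has been to enlarge the language. Saurin \cite{Saurin} recovers separation in the $\Lambda\mu$-calculus, whose contexts are more powerful, and Lassen \cite{Lassen} studies head normal form bisimulation for both variants. Carraro \cite{Carraro} finds the same failure, and the same remedy, for the stack calculus.

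For Parigot's own calculus, Barbarossa \cite{Barbarossa} builds an approximation theory from Taylor expansion, characterises solvability, and proves Stability and the Perpendicular Lines Property. The resulting equational theory distinguishes all normal forms, including those of David and Py. That paper ends by asking whether there is a good notion of B\"ohm tree for the $\lamu$-calculus, and points to the failure of separation as the obstacle.

In typed languages with control, observational equivalence is described by sequential algorithms \cite{CCF,Laird}, and over finite ground types each type has finitely many elements. The untyped counterpart of this model, studied by L\"ow and Streicher \cite{LowStreicher}, is infinite, so it offers no such finite check. Nor is decidability automatic for normal programs: it fails for finitary PCF \cite{Loader}. To our knowledge, it was not known whether one can decide if two normal $\lamu$-terms are equivalent.

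\subsubsection{The content of this paper}
We answer this question for Parigot's untyped calculus, with its original contexts.

\begin{main}
Two closed normal $\lamu$-terms are either observationally equivalent or separable. It is decidable which case holds, and in the second case a separating context can be computed. The decision problem is \Tower-complete.
\end{main}

Here \Tower{} is the class of problems solvable in time bounded by a tower of exponentials of elementary height, and completeness is for elementary many-one reductions \cite{Schmitz}.

We represent a normal form by a finite tree in which every node points to two of its ancestors. A context becomes a \emph{strategy}, which explores the tree and stores values at its nodes. At each node it reads the values of the two ancestors pointed to, and it may return control to either of them.

Nothing bounds the number of values. The search for a separating strategy therefore resembles the search for a finite model of a first-order sentence, which is undecidable. The difference is that a node can report what it reads to its ancestors. We use such reports to let each node learn the few values that matter to it, after which all but boundedly many of its experiments have predictable results. The difficulty is that a node cannot tell whether a reported value comes from above it or from below it.

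Section~\ref{sec:trees} reduces separability to a question on trees and strategies (Theorem~\ref{thm:char}). Section~\ref{sec:short} contains the main argument, the bound on strategies (Theorem~\ref{thm:short}). Section~\ref{sec:decide} derives the decision procedure (Theorem~\ref{thm:upper}) and proves the matching lower bound (Theorem~\ref{thm:lower}).

\subsection{Quick overview of the calculus and its machine}

We use the calculus of \cite{Barbarossa}, with Parigot's notation for naming.

\begin{definition}
The $\lamu$-terms are given by $M::=x\mid\lambda x.M\mid MM\mid\mu\alpha.[\beta]M$, where $x$ is a variable and $\alpha,\beta$ are names. Reduction is the contextual closure of:
\begin{gather*}
(\lambda x.M)N\to_\lambda M\{N/x\},\qquad
(\mu\alpha.[\beta]M)N\to_\mu\mu\alpha.([\beta]M)_\alpha N,\\
\mu\gamma.[\alpha]\mu\beta.[\delta]M\to_\rho\mu\gamma.([\delta]M)\{\alpha/\beta\},
\end{gather*}
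where $(\cdot)_\alpha N$ recursively replaces each $[\alpha]P$ by $[\alpha]PN$. A term is \emph{closed} if it has no free variables and no free names.
\end{definition}

A normal form consists of a prefix of $\lambda x$'s and $\mu\alpha.[\beta]$'s, followed by a variable applied to normal forms. A term is \emph{solvable} if it is convertible to a head normal form, or equivalently if its head reduction terminates \cite[\S3.2]{Barbarossa}. We fix three distinct variables $x,y,z$.

\begin{definition}
Two closed terms $M,N$ are \emph{observationally equivalent}, written $M\simeq N$, if for every context $C$ the term $C\hole M$ is solvable iff $C\hole N$ is. They are \emph{separable} if for some context $C$ we have
\[
C\hole M\twoheadrightarrow\mu\alpha.[\alpha]x\qquad\text{and}\qquad C\hole N\twoheadrightarrow\mu\alpha.[\alpha]y.
\]
\end{definition}

If one adds the usual rule $\mu\alpha.[\alpha]P\to_\theta P$ (for $\alpha$ not free in $P$), these two terms become $x$ and $y$. So this is separability in B\"ohm's sense.

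We compute with Krivine's machine \cite{deGroote,StreicherReus}. A \emph{stack} is an infinite sequence $\pi=\pi_0\cdot\pi_1\cdots$ of terms, and $\pi^{+k}$ is $\pi$ without its first $k$ entries. A \emph{process} is a pair $t\star\pi$. We read $[\beta]t$ as $t\star\beta$, and allow stacks to be substituted for names. The transitions are:
\[
tu\star\pi\succ t\star u\cdot\pi,\qquad
\lambda x.t\star u\cdot\pi\succ t\{u/x\}\star\pi,\qquad
\mu\alpha.c\star\pi\succ c\{\pi/\alpha\}.
\]
The machine \emph{halts on} a variable when that variable reaches head position. To \emph{run} a term $Q$, we replace its free names by the stack $z^\omega=z\cdot z\cdots$ and start from $Q\star z^\omega$. The following is the standard correspondence with head reduction.

\begin{lemma}\label{lm:machine}
\begin{enumerate}
\item A term is solvable iff its run halts.
\item Let $Q$ have no free names, and let its run halt on $w\in\{x,y\}$. With sufficiently many arguments $z$, we have
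\[
\mu\alpha.[\alpha]\,Q\{\mu\delta.[\alpha]x/x,\ \mu\delta.[\alpha]y/y\}\,z\cdots z\twoheadrightarrow\mu\alpha.[\alpha]w.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Every stack in a run consists of finitely many pushed terms above a bottom $z^\omega$. Read $t\star u_1\cdots u_n\cdot z^\omega$ as $[\alpha]tu_1\cdots u_n$, also inside terms, and put $\mu\alpha$ in front of the whole. A push does not change the reading. A pop of a pushed term is a head $\lambda$-step. The third transition is $n$ head $\mu$-steps and a $\rho$-step. A pop from the bottom removes a leading abstraction and renames its variable, which does not affect termination of head reduction. Transitions involving no $\lambda$- or $\mu$-step cannot go on forever, for size reasons. This gives (1).

For (2), take at least as many arguments as the run has transitions. The bottom is then never popped, so the run reads as a reduction. Finally, $\mu\delta.[\alpha]w$ discards the remaining arguments.
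\end{proof}

\section{Trees and strategies}\label{sec:trees}

\subsection{Normal forms as trees}

When a normal form is given a stack, it selects an entry of one of the stacks it has received so far. It then runs this entry on some arguments, pushed on a suffix of another such stack. This description comes from the stack calculus \cite{Carraro}. We record it with pointers, as is done for abstract B\"ohm trees \cite{CurienHerbelin}.

\begin{definition}
A \emph{tree} is a finite rooted tree, whose root has one child, with the following data. Write $\Anc(q)$ for the set of proper ancestors of a node $q$. Each non-root node $q$ has a \emph{label} $(i,n,k)\in\mathbb N^3$, exactly $n$ children $q_0,\dots,q_{n-1}$, and two \emph{pointers} $\hd(q),\tl(q)\in\Anc(q)$.

The \emph{rank} of the root is $0$, and otherwise $\rk(q):=1+\max(\rk(\hd(q)),\rk(\tl(q)))$. Two trees are \emph{aligned} if, throughout both, the label $(i,n,k)$ of a node is determined by $i$, $k-n$ and the rank of the node. We write $\hgt(q)$ for the height of the subtree at $q$, leaves having height $0$.
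\end{definition}

\begin{definition}\label{def:presents}
A tree \emph{presents} a closed term $M$ if there are terms $t_{q,\Pi}$, one for each node $q$ with parent $p$ and each assignment $\Pi$ of stacks to $\Anc(p)$, such that:
\begin{enumerate}
\item $t_{q,\emptyset}=M$ when $q$ is the child of the root;
\item if $q$ has label $(i,n,k)$, $\pi$ is a stack and $\Pi'=\Pi[p\mapsto\pi]$, then
\[
t_{q,\Pi}\star\pi\ \succ^*\ \Pi'(\hd(q))_i\star t_{q_0,\Pi'}\cdots t_{q_{n-1},\Pi'}\cdot\Pi'(\tl(q))^{+k},
\]
with at least one transition when $\hd(q)=p$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lm:present}
\begin{enumerate}
\item Any two closed normal forms are presented by two aligned trees.
\item Every tree presents a closed normal form.
\end{enumerate}
Both constructions take elementary time.
\end{lemma}
\begin{proof}
(1). Let $m$ bound the sizes of both terms, and let $M$ be either one. Give each node $a$ a stack $\xi^a$ of fresh variables. We build the tree from the top, attaching a term $u_q$ to each node $q$ with parent $p$. This term is either an entry of some $\xi^a$ with $a\in\Anc(p)$, or a subterm of $M$ whose free variables and names have been replaced by entries and suffixes of such stacks. The child of the root gets $M$.

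By the shape of normal forms,
\[
u_q\star\xi^p\ \succ^*\ \xi^a_i\star u_0\cdots u_{n-1}\cdot(\xi^b)^{+k},
\]
where $a,b\in\Anc(q)$, $n\le m$, and the $u_j$ come from smaller subterms. Put $\hd(q):=a$ and $\tl(q):=b$. If $\rk(q)\le m$, give $q$ the label $(i,m,k+m-n)$, and attach to its children the first $m$ entries of the displayed stack.

At depth greater than $m$, the term $u_q$ is just an entry, so that $n=k=0$ and $b=p$. This is the case whenever $\rk(q)>m$, since rank is at most depth. We then make $q$ a leaf with label $(i,0,0)$. Beyond depth $m$ the rank strictly increases along a branch, so the tree has height at most $2m$.

Substituting $\Pi(a)$ for $\xi^a$ in $u_q$ gives $t_{q,\Pi}$. If $\hd(q)=p$ there is at least one transition, because $\xi^p$ does not occur in $u_q$. The two trees are aligned because the rank determines the number of children.

(2). Give each node $a$ a name $\alpha_a$. For $q$ with parent $p$ and label $(i,n,k)$, put
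\[
M_q:=\mu\alpha_p.[\alpha_{\hd(q)}]\lambda x_0\dots x_i.\,\mu\delta.[\alpha_{\tl(q)}]\lambda z_1\dots z_k.\,x_iM_{q_0}\cdots M_{q_{n-1}}.
\]
These terms are normal, and substituting $\Pi(a)$ for $\alpha_a$ gives $t_{q,\Pi}$.
\end{proof}

\subsection{Strategies}

From now on two trees are fixed, and ``label'' means a label occurring in one of them.

\begin{definition}
A \emph{strategy} $\sigma$ has a finite non-empty set $S$ of \emph{values} and a finite set $E$ of \emph{messages}. For each label $A=(i,n,k)$ and all $v_1,v_2\in S$, it has a \emph{routine} $\sigma(A,v_1,v_2)$, which is a finite expression generated by
\[
R::=\top\mid\bot\mid\ret(\hd,e)\mid\ret(\tl,e)\mid\call(j,v)(R_e)_{e\in E}
\qquad(j<n,\ v\in S,\ e\in E).
\]
It also has a routine $\sigma(\rt)$, with $n=1$ and without $\ret$. The strategy is \emph{binary} if $E=\{0,1\}$. Its \emph{length} is the largest number of calls along a branch of one of its routines.
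\end{definition}

\begin{definition}
Let $q$ be a node and $\nu:\Anc(q)\to S$. The \emph{result}
\[
\res(q,\nu)\in\{\top,\bot\}\cup(\Anc(q)\times E)
\]
is defined by induction on $\hgt(q)$. We \emph{walk} down the routine $\sigma(A,\nu(\hd(q)),\nu(\tl(q)))$, where $A$ is the label of $q$, or down $\sigma(\rt)$ if $q$ is a root.
\begin{itemize}
\item At $\top$ or $\bot$, this is the result.
\item At $\ret(\hd,e)$ the result is $(\hd(q),e)$, and similarly for $\tl$.
\item At $\call(j,v)(R_e)_e$, compute $r:=\res(q_j,\nu[q\mapsto v])$. If $r=(q,e)$, the call \emph{returns} $e$ and the walk continues in $R_e$. Otherwise the call is \emph{final} and the result is $r$.
\end{itemize}
The \emph{outcome} on a tree is the result of its root, $\top$ or $\bot$. The strategy \emph{distinguishes} the two trees if their outcomes differ.
\end{definition}

\begin{theorem}\label{thm:char}
Let $M,N$ be presented by aligned trees. The following are equivalent:
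\begin{enumerate}
\item $M\not\simeq N$;
\item some binary strategy distinguishes the trees;
\item some strategy distinguishes the trees;
\item $M$ and $N$ are separable.
\end{enumerate}
The implication $(1\Rightarrow2)$ does not need alignment. In $(3\Rightarrow4)$, the context is computable from the trees and the strategy.
\end{theorem}

The implication $(2\Rightarrow3)$ is trivial. For $(4\Rightarrow1)$, use the context $(\lambda y.C)\Omega$ with $\Omega$ closed and unsolvable. The next two subsections prove the remaining ones.

\begin{remark}
The example of David and Py has the shape $A(A(U,P),U)$, where $A$ is a binary label and all pointers go to the root. No call made at an $A$-node can return, and both $A$-nodes run the same routine. Whichever child this routine calls first, $P$ is never reached. So the term does not depend on $P$, up to $\simeq$.
\end{remark}

\subsection{From contexts to strategies}

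A context can store pieces of the tested term and call them much later, whereas a strategy only handles first-order values. We remove this higher-order behaviour by passing through a typed calculus.

Consider the simply typed $\lambda$-calculus with finite products, a ground type $o$, and constants $\top,\bot:o$. Let $\approx$ be the logical relation on closed terms which at type $o$ is equality of normal forms. By the fundamental lemma it is reflexive. Hence it is a congruence, and $F\approx G$ holds iff $Fa\approx Ga$ for all closed $a$.

\begin{definition}
A \emph{typed test} consists of a finite set $S$ of sorts, a type $V_s$ for each $s\in S$, and closed terms
\[
F_{\rt}:\Gamma\to o,\qquad F_{A,s_1,s_2}:V_{s_1}\times V_{s_2}\times\Gamma^n\to o,
\qquad\text{where }\Gamma:=\prod_{s\in S}(V_s\to o),
\]
for each label $A=(i,n,k)$ and all $s_1,s_2\in S$.

Let $\eta$ assign to each ancestor of $q$ a sort $s$ and a term of type $V_s$. If $q$ has label $A$, $\eta(\hd(q))=(s_1,a_1)$ and $\eta(\tl(q))=(s_2,a_2)$, put
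\[
\sem q\eta:=F_{A,s_1,s_2}(a_1,a_2,f_0,\dots,f_{n-1}),\qquad
f_j:=\big(\lambda w.\sem{q_j}\eta[q\mapsto(s,w)]\big)_{s\in S}.
\]
For the root, put $\sem\rt:=F_{\rt}(f_0)$. The \emph{outcome} is the normal form of $\sem\rt$.
\end{definition}

\begin{proposition}\label{prop:typed}
If $C\hole M$ is solvable and $C\hole N$ is not, some typed test has outcome $\top$ on the tree of $M$ and $\bot$ on the tree of $N$.
\end{proposition}
\begin{proof}
\emph{Shapes.} Take fresh variables $X_0,X_1,\dots$, called placeholders. We define \emph{shapes} $s$ inductively. Each comes with a number $|s|$ and a process $P_s$ whose placeholders are among $X_0,\dots,X_{|s|-1}$. If $P_s\succ^*X_c\star\pi_s$, we say that $s$ \emph{selects} $c$. If $P_s$ halts on a variable that is not a placeholder, we say that $s$ \emph{accepts}.

There is a shape $\epsilon$ of height $0$, with $|\epsilon|=1$, and $P_\epsilon$ is the initial process of the run of $C\hole{X_0}$. If $s_1$ and $s_2$ both select and $A=(i,n,k)$ is a label, then $s=A(s_1,s_2)$ is a shape, with $|s|=n+|s_1|+|s_2|$ and
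\[
P_s:=(\pi_{s_1})_i\star X_0\cdots X_{n-1}\cdot(\pi_{s_2})^{+k}.
\]
Here the placeholders of $\pi_{s_1}$ and $\pi_{s_2}$ are renumbered to form a second and a third block.

\emph{Records.} Fix one of the two trees. Records and closures are finite objects, defined by mutual induction. A \emph{record} is a shape $s$ with a list of $|s|$ closures. A \emph{closure} is a pair $(q,\eta)$, where $q$ has parent $p$ and $\eta$ assigns records of selecting shape to $\Anc(p)$. The initial record has shape $\epsilon$, and its closure is the child of the root.

Suppose that the shape of a record $r$ selects $c$, and that the $c$-th closure of $r$ is $(q,\eta)$, where $q$ has label $A$ and parent $p$. Put $\eta':=\eta[p\mapsto r]$, and let $s_1,s_2$ be the shapes of $\eta'(\hd(q))$ and $\eta'(\tl(q))$. The \emph{successor} of $r$ has shape $A(s_1,s_2)$. Its closures are the $(q_j,\eta')$, followed by those of $\eta'(\hd(q))$ and those of $\eta'(\tl(q))$.

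A record of shape $s$ denotes the process $P_s$, and the stack $\pi_s$ if $s$ selects, with the terms denoted by its closures substituted for the placeholders. A closure $(q,\eta)$ denotes $t_{q,\Pi}$, where $\Pi(a)$ is the stack denoted by $\eta(a)$. By Definition~\ref{def:presents}, the process of a record evolves to that of its successor.

An infinite sequence of successors involves infinitely many transitions. Otherwise, from some point on, every selected closure $(q,\eta)$ would have $\hd(q)\ne p$, and the next process $P_s$ would already be halted on a placeholder of its second block. The next selected closure would then be a closure of $\eta(\hd(q))$, hence a proper part of $(q,\eta)$. This cannot go on forever.

By Lemma~\ref{lm:machine}, the sequence starting from the initial record therefore reaches an accepting shape for $M$, and does not for $N$.

\emph{Types.} Let $H$ bound the heights of the shapes in the sequence for $M$. Let $S$ be the finite set of shapes of height at most $H$. By downward recursion on heights, put
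\[
\Gamma_h:=\prod_{s\in S,\ \hgt(s)\ge h}(V_s\to o),\qquad V_s:=(\Gamma_{\hgt(s)+1})^{|s|}.
\]
Thus $\Gamma_{H+1}$ is the unit type and $\Gamma_0=\Gamma$. We leave implicit the projections $\Gamma_h\to\Gamma_{h'}$ for $h\le h'$.

For $\vec g:(\Gamma_{\hgt(s)})^{|s|}$, let $\mathrm{act}_s(\vec g)$ be $(g_c)_s(\vec g)$ if $s$ selects $c$, $\top$ if $s$ accepts, and $\bot$ otherwise. Put $F_{\rt}(f):=\mathrm{act}_\epsilon(f)$. Put $F_{A,s_1,s_2}(a_1,a_2,\vec f):=\mathrm{act}_s(\vec f,a_1,a_2)$ if $s=A(s_1,s_2)$ is in $S$, and $\bot$ otherwise.

Represent a closure $(q,\eta)$ by $(\lambda w.\sem q\eta[p\mapsto(s,w)])_{s\in S}$, and a record by its shape and the tuple of its closures. Then $\sem\rt$ reduces to the term $\mathrm{act}_s(\vec g)$ of the initial record. The term of each record reduces, in at least one step, to that of its successor, or to $\bot$ if the shape of the successor is too high. For $M$ this ends with $\top$. For $N$ it ends too, by strong normalisation, and it can only end with $\bot$.
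\end{proof}

Put $B:=o^2\to o$. Up to $\approx$, its closed terms are the two projections, written $0$ and $1$, and the two constant functions. The next lemma is a variant of the known retractions of higher types onto first-order ones for sequential computation \cite{Longley,Laird}.

\begin{lemma}\label{lm:cover}
Every type $\tau$ has a \emph{cover}, that is, closed terms $d_1,\dots,d_c:o^2\to\tau$ and $r:B^c\to\tau\to o$ such that $r(F\circ d_1,\dots,F\circ d_c)\approx F$ for every closed $F:\tau\to o$.
\end{lemma}
\begin{proof}
First let $\tau=B^n$. For $u\in\{0,1,x,y\}^n$, let $d_u(x,y)$ be the tuple whose $k$-th component is the projection $u_k$ if $u_k\in\{0,1\}$, and the constant function with value $u_k$ otherwise. For a partial map $p$ from $\{1,\dots,n\}$ to $\{0,1\}$, let $u(p)$ be $p$ completed with $y$'s. For $k\notin\mathrm{dom}(p)$, let $u(p,k)$ be $u(p)$ with $x$ at position $k$.

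Take variables $g_u:B$ and $\theta:B^n$. If $k_1,\dots,k_m$ are the positions outside $\mathrm{dom}(p)$, define by induction on $m$:
\begin{align*}
R_p&:=g_{u(p,k_1)}\big(Q_{k_1},\ g_{u(p,k_2)}(Q_{k_2},\ \dots\ g_{u(p)}(\bot,\bot)\dots)\big),\\
Q_k&:=\theta_k(R_{p[k\mapsto0]},R_{p[k\mapsto1]}).
\end{align*}
Put $r(\vec g)(\theta):=R_\emptyset$. We show, by induction on $m$, that $R_p\approx F(\theta)$ when $g_u=F\circ d_u$ and $\theta$ is closed and agrees with $p$.

The long normal form of $F$ is a binary decision tree that tests components of its argument and has constants at its leaves. Follow it as far as $p$ allows. If we reach a constant, both sides equal that constant. Otherwise we reach a test of some $k\notin\mathrm{dom}(p)$. Then $g_{u(p,k')}$ is the first projection for $k'=k$ and the second for $k'\ne k$, so $R_p\approx Q_k$. If $\theta_k$ is a constant function, both sides equal its value. If it is a projection, the inductive hypothesis applies.

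Now, up to isomorphism, types are generated by $\tau::=\prod_{i<m}(\tau_i\to o)$ with $m\geq0$. A cover of $\tau_i$ makes $\tau_i\to o$ a retract of a power of $B$. So by induction there are $e:\tau\to B^n$ and $d:B^n\to\tau$ with $d\circ e\approx\mathrm{id}$. The terms $d\circ d_u$ and $\lambda\vec g.\,r(\vec g)\circ e$ form a cover of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}, $(1\Rightarrow2)$]
By symmetry we may apply Proposition~\ref{prop:typed}. Choose a cover $(d_{s,l})_l,r_s$ of each $V_s$. Define a new typed test whose sorts are the pairs $(s,l)$, all of type $o^2$:
\[
F'_{A,(s_1,l_1),(s_2,l_2)}(w_1,w_2,\vec f'):=F_{A,s_1,s_2}(d_{s_1,l_1}w_1,\ d_{s_2,l_2}w_2,\ \vec f),
\qquad f_j:=\big(r_s((f'_{j,(s,l)})_l)\big)_s,
\]
and similarly at the root. For a closed environment $\eta$ of the new test, let $d\eta$ replace each entry $((s,l),w)$ by $(s,d_{s,l}w)$.

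We have $\sem q'\eta\approx\sem q(d\eta)$, by induction on $\hgt(q)$. Indeed, put $G:=\lambda w.\sem{q_j}(d\eta)[q\mapsto(s,w)]$. By the inductive hypothesis the argument $f'_{j,(s,l)}$ in $\sem q'\eta$ is $G\circ d_{s,l}$, up to $\approx$, and $r_s$ rebuilds $G$ from these. So the two tests have the same outcomes.

The long normal form of $F'_{A,v_1,v_2}(w_1,w_2,\vec f')$ is built from $\top$, $\bot$, the components of $w_1$ and $w_2$, and applications $f'_{j,v}(R_0,R_1)$. Read component $e$ of $w_1$ as $\ret(\hd,e)$, component $e$ of $w_2$ as $\ret(\tl,e)$, and the applications as calls. Together with the same reading at the root, this gives a binary strategy.

Let $\eta(a)=(\nu(a),w_a)$, with the $w_a$ distinct variables. By induction on $\hgt(q)$, the normal form of $\sem q'\eta$ is $\top$, $\bot$ or component $e$ of $w_a$, according as $\res(q,\nu)$ is $\top$, $\bot$ or $(a,e)$. So the strategy has the outcomes of the test.
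\end{proof}

\subsection{From strategies to contexts}

At a node with label $(i,n,k)$, the $i$-th entry of the head stack receives control. It must find out which value is attached to the tail stack. Like B\"ohm's permutators, it hands control to a distant argument, which necessarily lies in that stack.

\begin{proof}[Proof of Theorem~\ref{thm:char}, $(3\Rightarrow4)$]
Exchanging $\top$ and $\bot$ if necessary, assume that $\sigma$ has outcome $\top$ on the tree of $M$. Let $L$ exceed all numbers in the labels, and let $h$ bound the ranks. Let $I$ be the finite set of triples $(i,v,r)$ with $i<L$, $v\in S$, $r\le h$. Let $\mathsf{sel}_{i,v,r}$ be the projection that selects the corresponding argument from an $I$-indexed list.

By downward recursion on $r\le h$, we define a list of terms $\Sigma_{v,r}(\vec\kappa)=Z_0,\dots,Z_{3L}$, for each $v\in S$ and each $E$-indexed list of terms $\vec\kappa$. From the lists of rank $r$ we obtain a translation $\code_r(R;\vec f,\vec\kappa',\vec\kappa)$ of routines:
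\begin{gather*}
\code_r(\top):=x,\quad\code_r(\bot):=y,\quad
\code_r(\ret(\hd,e)):=\kappa'_e,\quad\code_r(\ret(\tl,e)):=\kappa_e,\\
\code_r(\call(j,v)(R_e)_e):=f_j\;\Sigma_{v,r}\big((\code_r(R_e))_e\big).
\end{gather*}
The entries of $\Sigma_{v,r}(\vec\kappa)$ are:
\begin{align*}
Z_i&:=\lambda f_0\dots f_{2L}.\ f_{2L}\ \mathsf{sel}_{i,v,r}\ \vec\kappa\ f_0\cdots f_{L-1}&&(i<L),\\
Z_m&:=\lambda s\,\vec\kappa'\,f_0\dots f_{L-1}.\ s\ (Y_{i,v',r'})_{(i,v',r')\in I}&&(L\le m\le3L).
\end{align*}
To define $Y_{i,v',r'}$, put $r'':=1+\max(r,r')$. Suppose some node of rank $r''$ has a label $A=(i,n,k)$ with $k-n=m-2L$. Then $A$ is unique by alignment, and we put $Y_{i,v',r'}:=\code_{r''}(\sigma(A,v',v);\vec f,\vec\kappa',\vec\kappa)$. Otherwise we put $Y_{i,v',r'}:=x$.

\emph{Claim.} Let $q$ have parent $p$, and let $\nu:\Anc(q)\to S$. For each $a\in\Anc(q)$, let $\Pi(a)$ be a stack beginning with $\Sigma_{\nu(a),\rk(a)}(\vec\kappa^a)$. Then $t_{q,\Pi|\Anc(p)}\star\Pi(p)$ evolves to $x\star\pi$, $y\star\pi$ or $\kappa^a_e\star\pi$, for some $\pi$, according as $\res(q,\nu)$ is $\top$, $\bot$ or $(a,e)$.

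We argue by induction on $\hgt(q)$. Let $q$ have label $(i,n,k)$. By Definition~\ref{def:presents}, the entry $Z_i$ of $\Pi(\hd(q))$ receives control. It binds $f_j$ to $t_{q_j,\Pi}$ for $j<n$, and $f_{2L}$ to the entry $Z_{2L+k-n}$ of $\Pi(\tl(q))$. The latter selects the code of the routine of $q$, at rank $\rk(q)$, with $\vec\kappa'=\vec\kappa^{\hd(q)}$ and $\vec\kappa=\vec\kappa^{\tl(q)}$. This code follows the walk of the routine, by the inductive hypothesis at each call. The claim is proved.

In the same way, the run of $Q\hole\cdot:=(\lambda f_0.\code_0(\sigma(\rt)))\hole\cdot$ halts on $x$ for $M$ and on $y$ for $N$. Lemma~\ref{lm:machine}(2) gives the separating context.
\end{proof}

\section{Short strategies}\label{sec:short}

In this section the two trees have $m$ nodes in total and height at most $h\le m$, and $\sigma$ is a binary strategy with set of values $S$. We prove the following theorem, whose point is that the bound does not depend on $\sigma$.

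\begin{theorem}[Short strategies]\label{thm:short}
There is a computable function $\mathrm{bd}$, bounded by a tower of exponentials of linear height, such that some strategy $\sigma^*$ of length at most $\mathrm{bd}(m)$ has the same outcomes as $\sigma$ on both trees.
\end{theorem}

\subsection{What a result depends on}

We attach to each evaluation a graph, which records the ancestors whose values have been used together.

\begin{definition}
For a non-root node $q$ and $\nu:\Anc(q)\to S$, we define a simple undirected graph $G(q,\nu)$ on $\Anc(q)$, by induction on $\hgt(q)$. The \emph{graph of a call} $(j,v)$ is $G(q_j,\nu[q\mapsto v])$, a graph on $\Anc(q)\cup\{q\}$. Consider the walk that defines $\res(q,\nu)$.
\begin{itemize}
\item Let $U$ consist of $\hd(q)$, $\tl(q)$, and the neighbours of $q$ in the graphs of the returning calls.
\item Let $U'$ consist of the neighbours of $q$ in the graph of the final call. It is empty if there is no final call.
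\end{itemize}
The graph $G(q,\nu)$ has all edges of the graphs of these calls that do not contain $q$. It also has an edge from each element of $U$ to each other element of $U\cup U'$.
\end{definition}

We add no edges inside $U'\setminus U$. This will matter in Lemma~\ref{lm:correct}, because a final call cannot be repeated.

The next lemma is a composition theorem in the style of Feferman and Vaught \cite{FV}. It says that a bounded amount of information about each clique determines the evaluation. Sets with at most one element count as cliques.

\begin{lemma}\label{lm:types}
For each non-root node $q$ and each $X\subseteq\Anc(q)$ there is a map $\tp_{q,X}$ on $S^X$ with the following property. If $\tp_{q,X}(\nu|_X)=\tp_{q,X}(\nu'|_X)$ for every clique $X$ of $G(q,\nu)$, then
\[
\res(q,\nu')=\res(q,\nu)\qquad\text{and}\qquad G(q,\nu')=G(q,\nu).
\]
Each map takes at most $c$ values, where $c$ is computable from $m$ and bounded by a tower of height $O(m)$.
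\end{lemma}
\begin{proof}
We use induction on $\hgt(q)$, and omit the restrictions of valuations. For $X\subseteq\Anc(q)$, the \emph{$X$-colour} of a call $(j,v)$ in $\nu$ is
\[
\Big(j,\ \big(\tp_{q_j,Y\cup\{q\}}(\nu[q\mapsto v])\big)_{Y\subseteq X}\Big).
\]
It depends on $\nu$ only through $\nu|_X$.

Let $Z\subseteq\Anc(q)$ contain $\hd(q)$ and $\tl(q)$, and let $g$ be a partial map from $Z$-colours to $\{0,1\}$. The \emph{$(Z,g)$-walk} in $\nu$ follows the routine of $q$, taking at each call the branch that $g$ assigns to its $Z$-colour. It stops at a leaf, or at the first call on whose colour $g$ is undefined. This walk depends only on $\nu|_Z$. We let $\tp_{q,X}(\nu)$ consist of:
\begin{enumerate}
\item[(a)] the values $\tp_{q_j,X}(\nu)$, for all children $q_j$;
\item[(b)] for each such $(Z,g)$ with $Z\subseteq X$, the set of $Z$-colours of the calls that the $(Z,g)$-walk passes;
\item[(c)] for each such $(Z,g)$, the instruction at the leaf where this walk stops, or the $X$-colour of the call where it stops.
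\end{enumerate}
If $c'$ is a bound for the children, there are at most $\gamma:=m\,(c')^{2^m}$ colours for each $X$. So $\tp_{q,X}$ takes at most $(c')^m\big(2^\gamma(6+\gamma)\big)^{2^m3^\gamma}$ values. Iterating this at most $m$ times gives $c$.

Now let $\nu,\nu'$ be as in the statement, and let $U,U'$ be the sets defined from $\nu$. Suppose that two calls in $\nu$ have the same $U$-colour, and that the first is a returning call of the walk. Every clique of its graph that contains $q$ has the form $Y\cup\{q\}$ with $Y\subseteq U$. By the inductive hypothesis, the two calls have the same result. We may therefore define $g$ by sending the $U$-colour of each returning call to the bit it returns, and $g$ is undefined on the colour of the final call. So the $(U,g)$-walk in $\nu$ is the actual walk.

Let $H$ be the graph of a call $(j,v)$ of this walk. A clique $Y$ of $H$ that avoids $q$ is a clique of $G(q,\nu)$. By (a), $\nu$ and $\nu'$ agree under $\tp_{q_j,Y}$. To apply the inductive hypothesis to this call and a call in $\nu'$, we thus only need to check the cliques of $H$ that contain $q$.

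\emph{Returning calls.} The set $U$ is a clique of $G(q,\nu)$. By (b), the $(U,g)$-walks in $\nu$ and $\nu'$ pass the same set of $U$-colours. By the inductive hypothesis, calls of matching colours have the same result and the same graph. So the $(U,g)$-walk in $\nu'$ is an initial part of the actual walk in $\nu'$, and the calls it passes have the same set of graphs as the returning calls in $\nu$.

\emph{The end of the walk.} If the walk in $\nu$ ends at a leaf, then by (c) the walk in $\nu'$ ends with the same instruction. Otherwise both $(U,g)$-walks stop at calls. Let $Y\cup\{q\}$, with $q\notin Y$, be a clique of the graph of the final call in $\nu$. Then $Y\subseteq U'$, so $X:=U\cup Y$ is a clique of $G(q,\nu)$. By (c), the two calls have the same $X$-colour. As this holds for every such $Y$, the inductive hypothesis shows that they have the same result and the same graph.

In both cases, the results and the graphs at $q$ coincide.
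\end{proof}

\subsection{Learning the relevant values}

Suppose that the routine of $q$ knew a small set $W$ containing $\nu(U)$. By Lemma~\ref{lm:types}, it could sort its calls into boundedly many classes and make only one call from each. We build $\sigma^*$ so that each routine learns such a set from the nodes below it.

A node that reads two values does not know which of them belongs to the higher ancestor, so it has to report in both directions. A routine will therefore also be told about values of its descendants, and there may be arbitrarily many of those. Three devices deal with this.
\begin{itemize}
\item Each routine has a \emph{level}, and ignores values of lower level. When its memory overflows, some of the contents must have come from below, and it raises its level.
\item Reported values are filed by the number of \emph{relays} they have gone through, with rapidly growing capacities. So the memories of the ancestors cannot cause an overflow by themselves.
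\item Each returning call is repeated with many \emph{tags}, one of which is unknown to all ancestors. This forces the ancestors in $U$ to a level above that of $q$.
\end{itemize}

Put
\[
J:=2^h,\qquad b_0:=1,\qquad b_i:=h(b_0+\dots+b_{i-1}),\qquad D:=1+h(b_0+\dots+b_J).
\]

\begin{definition}
An \emph{item} is a triple $\iota=(v,t,\ell)$, with a value $v\in S$, a tag $1\le t\le D$ and a level $\lev(\iota)=\ell\in\{0,\dots,h\}$.

A \emph{register} is a tuple $K=(K_0,\dots,K_J)$ of sets of items with $|K_i|\le b_i$. The set $K_0$ consists of one item, its \emph{own item}, and no item of $K$ has a lower level than this one. The value and the level of $K$ are those of its own item. We write $K_{\le i}:=K_0\cup\dots\cup K_i$.
\end{definition}

\begin{definition}
A \emph{notice from $K$ to $K'$} is a pair $(\iota,i)$, with $1\le i\le J$, such that
\[
\iota\in K_{i-1},\qquad\lev(\iota)\ge\lev(K'),\qquad\iota\notin K'_{\le i}.
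\]
Two registers $K,K'$ are \emph{$\delta$-close} if, whenever $i+\delta\le J$, every item of $K_{\le i}$ of level at least $\lev(K')$ belongs to $K'_{\le i+\delta}$, and the same holds with $K$ and $K'$ exchanged.
\end{definition}

Two registers with no notice in either direction are $1$-close. Registers that are $\delta$-close are $\delta'$-close for all $\delta'\ge\delta$.

A routine does not know at which node it runs, so it uses colours that cover all nodes. For $W\subseteq S$, the \emph{$W$-profile} of a call $(j,v)$ consists of $j$ and the family of all
\[
\tp_{p_j,Y\cup\{p\}}(\omega[p\mapsto v]),
\]
where $p$ is a node having a child $p_j$, $Y\subseteq\Anc(p)$, and $\omega:Y\to W$.

\begin{definition}\label{def:star}
The values of $\sigma^*$ are the registers. Its messages are $0$, $1$ and the pairs $(\iota,i)$ with $1\le i\le J$. Its routines $\sigma^*(A,K^{\hd},K^{\tl})$ and $\sigma^*(\rt)$ are the unfoldings of the following program.

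The memory holds a level $\ell$, initially $0$, and sets $K_1,\dots,K_J$, initially empty. Write $K[v,t]$ for the register $(\{(v,t,\ell)\},K_1,\dots,K_J)$, and $W$ for the set of values of the items in $K_1\cup\dots\cup K_J$. Fix some $v_0\in S$, and resolve all choices in a fixed order. The program runs in \emph{phases}, each made of two steps.
\begin{enumerate}
\item \emph{Handshake} (omitted at the root). For each tag $t$ and each $d\in\{\hd,\tl\}$, do the following. If there is a notice $e$ from $K[v_0,t]$ to $K^d$, end with $\ret(d,e)$. Otherwise, if there is a notice from $K^d$ to $K[v_0,t]$, receive it.
\item \emph{Simulation.} Follow, from its beginning, the routine of $\sigma$ given by $A$ and the values of $K^{\hd},K^{\tl}$, or the routine $\sigma(\rt)$. At a leaf, end with the same instruction. At a call $(j,v)$ there are two cases.
\begin{itemize}
\item If a call with the same $W$-profile has been performed in this phase, \emph{skip} the call and take the branch that was taken then.
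\item Otherwise \emph{perform} it, by making the calls $(j,K[v,t])$ for $t=1,\dots,D$ in turn. As soon as one returns a pair, receive it. If all return bits, take the branch given by the last.
\end{itemize}
\end{enumerate}
\emph{Receiving} $(\iota,i)$ ends the phase. If $|K_i|<b_i$, add $\iota$ to $K_i$. Otherwise increase $\ell$ by one and empty $K_1,\dots,K_J$. Then start a new phase. However, if $\iota\in K_i$, if $\lev(\iota)<\ell$, or if $\ell$ would exceed $h$, the program \emph{fails} instead, ending with $\bot$.
\end{definition}

Whatever messages it gets, the program runs at most $D$ phases at each level. We always have $|W|<D$, so a phase has at most $m\,c^{m2^hD^h}$ profiles, and it makes at most $D$ calls for each. The routines are therefore finite, and $\sigma^*$ has length at most
\begin{equation}\label{eq:length}
(h+1)\,D^2\,m\,c^{m2^hD^h}.
\end{equation}

\subsection{Correctness}

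\begin{lemma}\label{lm:levels}
In any evaluation of $\sigma^*$ at a node $q$, with any registers at its ancestors, the program never fails and its level never exceeds $\hgt(q)$.
\end{lemma}
\begin{proof}
We use induction on $\hgt(q)$. Pairs are only produced by handshakes. So every pair received by $q$ is a notice to one of its current registers $K[v,t]$, and the first two causes of failure do not arise. Note also that the registers of $\Anc(q)$ are fixed throughout the evaluation.

Consider a call made by $q$ with register $K$. We claim the following. If, during this call, a proper descendant $p$ of $q$ holds an item $\iota$ in component $i$, then either $\lev(\iota)<\hgt(q)$, or $\iota$ occurs in a component of index less than $i$ of $K$ or of the register of an element of $\Anc(q)$.

This is proved by induction on $i$. For $i=0$, $\iota$ is an own item of $p$, so $\lev(\iota)\le\hgt(p)<\hgt(q)$. For $i>0$, the node $p$ received $\iota$ during the same call, from component $i-1$ of another register. If this register belongs to $q$ or to an element of $\Anc(q)$, we are done. Otherwise it belongs to a proper descendant of $q$, and the case $i-1$ applies.

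Now let $q$ receive $(\iota,i)$. We show that either $\lev(\iota)<\hgt(q)$, or $\iota$ occurs in a component of index less than $i$ of the register of an element of $\Anc(q)$. This is clear if the notice comes from the handshake of $q$ itself. If it comes from the handshake of a descendant, it follows from the claim, because $\iota\notin K_{\le i}$.

There are at most $h(b_0+\dots+b_{i-1})=b_i$ items of the second kind. When $K_i$ overflows at level $\ell$, the node $q$ has received $b_i+1$ distinct items with index $i$, all of level at least $\ell$. One of them must be of the first kind. Hence $\ell+1\le\hgt(q)\le h$.
\end{proof}

\begin{lemma}\label{lm:correct}
Give each $a\in\Anc(q)$ a register $K^a$, and let $\nu(a)$ be its value. Suppose that the result of $\sigma^*$ at $q$ is $\top$, $\bot$, or $(a,e)$ with $e$ a bit. Then:
\begin{enumerate}
\item this result equals the result $\res(q,\nu)$ of $\sigma$;
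\item if $q$ is not a root, then $K^a$ and $K^b$ are $2^{\hgt(q)+1}$-close for every edge $\{a,b\}$ of $G(q,\nu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\hgt(q)$. Put $\delta:=2^{\hgt(q)}\le J$. Consider the last phase of the program at $q$, with its level $\ell$, its registers $K[v,t]$ and its set $W$.

No call in this phase has a result carrying a notice. Indeed, a notice addressed to $q$ would start another phase, since the program does not fail, and one addressed higher would be the result at $q$. For the same reasons, the handshake finds no notice. So the inductive hypothesis applies to every call made in this phase. In particular, a performed call has the same result as it has for $\sigma$, and if it returns then it is made with all $D$ tags.

The registers $K^a$ hold fewer than $D$ items in total. Fix a tag $t^*$ that occurs in none of them. Say that $a\in\Anc(q)$ is \emph{met} if it is $\hd(q)$ or $\tl(q)$, or a neighbour of $q$ in the graph of a performed call that returns. We claim:
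\begin{equation}\label{eq:met}
\text{if $a$ is met, then }\lev(K^a)>\ell\text{ and }\nu(a)\in W.
\end{equation}
By the handshake or by the inductive hypothesis, $K^a$ is $\delta$-close to $K[v,t^*]$ for some $v$. If $\lev(K^a)\le\ell$, the item $(v,t^*,\ell)$ would occur in $K^a$, against the choice of $t^*$. So $\lev(K^a)>\ell$. By closeness in the other direction, the own item of $K^a$ occurs in $K[v,t^*]$. Its level is not $\ell$, so it lies in $K_1\cup\dots\cup K_J$. This proves \eqref{eq:met}.

(1). Suppose that a call $(j,v')$ is skipped because of an earlier performed call $(j,v)$. The latter returned, so by \eqref{eq:met} all neighbours of $q$ in its graph have their values in $W$. The two calls have the same $W$-profile. Hence $\nu[q\mapsto v]$ and $\nu[q\mapsto v']$ agree under $\tp_{q_j,X}$ for every clique $X$ of that graph. By Lemma~\ref{lm:types}, the two calls have the same result and the same graph for $\sigma$. So the simulation follows exactly the walk of $\sigma$, and it has the same result.

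(2). We have just seen that the graph of every call of that walk is the graph of a performed call. So the edges that $G(q,\nu)$ inherits from these graphs are covered by the inductive hypothesis, and every element of $U$ is met.

There remain the edges $\{a,b\}$ with $a\in U$ and $b\in U\cup U'$. For such an edge there are registers $K',K''$ of $q$ in this phase such that $K^a$ is $\delta$-close to $K'$ and $K^b$ is $\delta$-close to $K''$. These two registers differ only in their own items, which have level $\ell$. So $K'_{\le i}$ and $K''_{\le i}$ contain the same items of level above $\ell$, for every $i$. Let $i+2\delta\le J$.

Take $\iota\in K^a_{\le i}$ with $\lev(\iota)\ge\lev(K^b)$. As an item of $K^a$, it has $\lev(\iota)\ge\lev(K^a)>\ell$, by \eqref{eq:met}. So it belongs to $K'_{\le i+\delta}$, hence to $K''_{\le i+\delta}$, hence to $K^b_{\le i+2\delta}$.

Conversely, take $\iota\in K^b_{\le i}$ with $\lev(\iota)\ge\lev(K^a)$. Again $\lev(\iota)>\ell$. So it belongs to $K''_{\le i+\delta}$, hence to $K'_{\le i+\delta}$, hence to $K^a_{\le i+2\delta}$. Thus $K^a$ and $K^b$ are $2\delta$-close.
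\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
The result at a root is $\top$ or $\bot$, so by Lemma~\ref{lm:correct}(1) the strategies $\sigma^*$ and $\sigma$ have the same outcomes. Take for $\mathrm{bd}(m)$ the number \eqref{eq:length} with $h=m$. It is elementary in $m$ and $c$.
\end{proof}

\section{The complexity of separability}\label{sec:decide}

\subsection{Decidability}

\begin{theorem}\label{thm:upper}
Observational equivalence of closed normal $\lamu$-terms is in \Tower. Inequivalent closed normal forms are separable, and a separating context can be computed from them.
\end{theorem}
\begin{proof}
Compute aligned trees for the two terms by Lemma~\ref{lm:present}(1), with $m$ nodes in total. By Theorems~\ref{thm:char} and~\ref{thm:short}, the terms are inequivalent iff some strategy of length at most $\mathrm{bd}(m)$ distinguishes the trees.

On the two trees, such a strategy makes at most $n:=2(\mathrm{bd}(m)+1)^m$ calls in total. So it uses at most $n$ values and at most $n$ messages. Delete the other values and messages, together with the routines and branches they index. Replace by $\bot$ every remaining call or return that passes one of them. The outcomes do not change.

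It is thus enough to try all strategies of length at most $\mathrm{bd}(m)$ with $S,E\subseteq\{1,\dots,n\}$. This takes time elementary in $\mathrm{bd}(m)$, and $m$ is elementary in the input. If one of them distinguishes the trees, Theorem~\ref{thm:char} turns it into a separating context.
\end{proof}

\subsection{A matching lower bound}

Let $\mathcal D_0:=\{0,1\}$ and $\mathcal D_{k+1}:=\mathcal P(\mathcal D_k)$. Consider first-order sentences whose variables $u^k$ range over $\mathcal D_k$, with atoms $u^0=1$ and $u^k\in w^{k+1}$. Deciding their truth is \Tower-hard. This is the problem of Meyer used by Statman \cite{Statman}. See \cite{Mairson} for the generic reduction, and \cite{Schmitz,Nguyen} for its reading as \Tower-hardness.

A normal form cannot compute the sets $\mathcal D_k$ by itself. Instead, we make the context supply them, and let the term check what it is given.

\begin{theorem}\label{thm:lower}
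Separability of closed normal $\lamu$-terms is \Tower-hard.
\end{theorem}
\begin{proof}
Let $\varphi$ be a sentence using the sorts $0,\dots,n$. We build, in elementary time, two aligned trees that some strategy distinguishes iff $\varphi$ is true. Lemma~\ref{lm:present}(2) and Theorem~\ref{thm:char} then give the reduction.

\emph{Formulas.} We work with formulas built from atoms $u^0=1$ by $\neg$, $\wedge$, \emph{global} quantifiers $\forall u^k$, and \emph{bounded} quantifiers $\forall u^k\in w^{k+1}$. Equality at each sort is definable without global quantifiers, by mutual inclusion and induction on the sort. Hence so are $u\in w$, $w=\emptyset$ and $w'=w\cup\{u\}$. Let $\theta$ be the conjunction of $\varphi$, rewritten in this way, with the following axioms for all $k<n$:
\begin{gather*}
\exists u^0\,(u=1),\qquad\exists u^0\,\neg(u=1),\qquad\exists w^{k+1}\,(w=\emptyset),\\
\forall w^{k+1}\,\forall u^k\,\exists w'^{\,k+1}\,(w'=w\cup\{u\}).
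\end{gather*}
Let the global quantifiers range over arbitrary subsets $\mathcal D'_k\subseteq\mathcal D_k$. By induction on $k$, the axioms force $\mathcal D'_k=\mathcal D_k$. So $\theta$ holds iff these equalities hold for all $k\le n$ and $\varphi$ is true.

\emph{Trees.} We use the nullary symbols $\mathsf{yes},\mathsf{no},\nxt$ and the binary symbols $\mathsf{bit},\mathsf{each},\mathsf{all}_0,\dots,\mathsf{all}_n$. Each gets a label of its arity with a different first component, which ensures alignment.

We write $A(a;P,Q)$ for a node with symbol $A$, subtrees $P,Q$ and both pointers to $a$. In $A(a;u.P,Q)$, the subtree $P$ may point to this node, under the name $u$. No other subtree points to it. The leaves $\mathsf{yes}$ and $\mathsf{no}$ point to the root. The result of a subtree depends only on the values of the outside nodes it points to, and it can only be addressed to one of them. Define:
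\begin{align*}
\chk_0(u;P)&:=\mathsf{bit}(u;P,P),\\
\lp_{A,k}(a;u.P,Q)&:=A(a;\,u.\chk_k(u;P),\,Q),\\
\chk_{k+1}(w;P)&:=\lp_{\mathsf{each},k}(w;\,u.\nxt(u),\,P).
\end{align*}
Translate formulas by:
\begin{align*}
\tr(u=1;P,Q)&:=\mathsf{bit}(u;Q,P),\\
\tr(\neg\psi;P,Q)&:=\tr(\psi;Q,P),\\
\tr(\psi\wedge\chi;P,Q)&:=\tr(\psi;\tr(\chi;P,Q),Q),\\
\tr(\forall u^k\in w\ \psi;P,Q)&:=\lp_{\mathsf{each},k}(w;\,u.\tr(\psi;\nxt(u),Q),\,P),\\
\tr(\forall u^k\,\psi;P,Q)&:=\lp_{\mathsf{all}_k,k}(\rt;\,u.\tr(\psi;\nxt(u),Q),\,P).
\end{align*}
The tree $T_1$ consists of a root, followed by the nested loops $\lp_{\mathsf{all}_k,k}(\rt;u.\nxt(u),-)$ for $k=0,\dots,n$, with $\tr(\theta;\mathsf{yes},\mathsf{no})$ in the last hole. The tree $T_0$ is the same with $\tr(\theta;\mathsf{no},\mathsf{no})$. Both have size elementary in that of $\varphi$.

\emph{The meaning of a value.} Fix any strategy $\sigma$. By induction on $k$, we define the \emph{$k$-valid} values $v$ and their meanings $[v]_k\in\mathcal D_k$. They will satisfy the following when $u$ has value $v$: if $v$ is $k$-valid, $\chk_k(u;P)$ has the result of $P$; otherwise its result is $\top$, $\bot$ or $(u,e)$, and depends only on $v$.

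A value $v$ is $0$-valid if $\sigma(\mathsf{bit},v,v)$ begins with a call. This call is final, and $[v]_0$ is the index of the child it calls.

Next consider the walk at $\lp_{A,k}(a;u.\nxt(u),Q)$ when $a$ has value $v$. Call it the \emph{reference walk}. The first subtree points to no outside node except $u$, and a call to $Q$ is final. So this walk depends only on $A$, $k$ and $v$. If it ends by calling $Q$, we say that $v$ is \emph{$(A,k)$-valid}, and we let $L_{A,k}(v)$ be the set of $k$-valid values it passes to the first subtree. Otherwise its result depends only on $v$. We define $(k+1)$-valid to mean $(\mathsf{each},k)$-valid, and put
\[
[v]_{k+1}:=\{[v']_k\mid v'\in L_{\mathsf{each},k}(v)\}.
\]

\emph{The meaning of a translation.} Suppose that the value $v$ of the root is $(\mathsf{all}_k,k)$-valid for all $k\le n$. Put $\mathcal D'_k:=\{[v']_k\mid v'\in L_{\mathsf{all}_k,k}(v)\}$. Suppose also that the free variables of $\psi$ have valid values. We claim that $\tr(\psi;P,Q)$ has the result of $P$ if $\psi$ holds of their meanings, with global quantifiers ranging over the $\mathcal D'_k$, and the result of $Q$ otherwise.

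The proof is by induction on $\psi$, and only the quantifiers need an argument. Compare the walk of the loop with the reference walk. A call to the first subtree with an invalid value has the same result in both. So does a call with a valid value that satisfies the body, since its result is that of $\nxt(u)$. If all valid values passed satisfy the body, the two walks coincide and end by calling $P$. Otherwise, the first one that does not gives the result of $Q$. This result is not addressed to $u$, so the call is final.

\emph{Conclusion.} Suppose that $\varphi$ is false, and consider a call made by the root with value $v$. If $v$ is not $(\mathsf{all}_k,k)$-valid for some $k$, the translation of $\theta$ is not reached. Otherwise $\theta$ fails over the $\mathcal D'_k$, and the call has the result of $\mathsf{no}$. In both cases the result is the same in $T_0$ and $T_1$. So no strategy distinguishes them.

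Suppose that $\varphi$ is true. Take one message $0$, and as values a dummy $*$ and the elements of the disjoint union of the $\mathcal D_k$. The root calls its child with $*$. At $d\in\mathcal D_0$, $\mathsf{bit}$ calls child $d$. At $d\in\mathcal D_{k+1}$, $\mathsf{each}$ calls its first child with each element of $d$, and then calls its second child. The routine of $\mathsf{all}_k$ does the same with the elements of $\mathcal D_k$. Finally, $\nxt$ returns $0$, $\mathsf{yes}$ gives $\top$, and everything else gives $\bot$. Each $d\in\mathcal D_k$ is then $k$-valid with meaning $d$, and $\mathcal D'_k=\mathcal D_k$. So the outcome is $\top$ on $T_1$ and $\bot$ on $T_0$.
\end{proof}

Theorems~\ref{thm:char}, \ref{thm:upper} and~\ref{thm:lower} prove the Main Theorem. They also show how far B\"ohm's criterion can be repaired within Parigot's calculus.

\begin{corollary}\label{cor:canonical}
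There is a computable map $\mathrm{can}$ on closed normal forms such that $M\simeq N$ iff $\mathrm{can}(M)=\mathrm{can}(N)$. No such map is computable in elementary time.
\end{corollary}
\begin{proof}
Let $\mathrm{can}(M)$ be the first closed normal form equivalent to $M$, in a fixed effective enumeration. An elementary such map would decide a \Tower-hard problem in elementary time, contradicting the time hierarchy theorem.
\end{proof}

\section{Conclusions and Future Works}

B\"ohm's Theorem has two parts: inequivalent normal forms are effectively separable, and equivalence can be read off the syntax. We showed that the first part holds in the $\lamu$-calculus. In place of the second there is a decision procedure, whose cost is necessarily non-elementary.

This bears on the question about B\"ohm trees raised in \cite{Barbarossa}. No notion of tree can capture observational equivalence if the trees of normal forms can be built and compared in elementary time, as they can in the $\lambda$-calculus. Likewise, no additional rewriting rules that normalise the present normal forms in elementary time can restore separation. We leave three questions open.

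1- Our results concern closed terms that have a normal form. Is there a tree description of $\simeq$ on all terms, comparable to the one known for the $\lambda$-calculus? By Corollary~\ref{cor:canonical}, it would have to be expensive already on normal forms.

2- The valid equations between closed normal forms form a decidable set. Do they follow from a few natural axiom schemes, generalising the equation of David and Py?

3- Can the equivalence induced by strategies be expressed directly on the resource terms of \cite{Barbarossa}? This would make Taylor expansion a fully abstract semantics for normal forms.

\end{document}
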